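\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{The larger diffusivity determines the stability threshold for 2D MHD equations around Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 2D MHD equations on $\mathbb T\times\mathbb R$ near the Couette flow $(y,0)$ in a uniform magnetic field $(\beta,0)$, $\beta\ne0$, with viscosity $\nu$ and resistivity $\mu$. The Sobolev thresholds obtained so far degenerate with $\min\{\nu,\mu\}$. We prove that for smooth perturbations the threshold depends only on $\kappa=\max\{\nu,\mu\}$. In every regime $\min\{\nu,\mu\}\ge\kappa^A$, perturbations of size $\kappa^{1/3}|\log\kappa|^{-4/3}$ in $H^N$, with $N$ proportional to $A$, are globally stable and undergo inviscid damping and enhanced dissipation. For the stability estimate in the frame of the Couette flow, the exponent $1/3$ is optimal and the linear growth of $N$ with $A$ is necessary.
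\end{abstract}

\section{Introduction}
We study the incompressible MHD equations on $\mathbb T\times\mathbb R$, with fluid viscosity $\nu>0$ and magnetic resistivity $\mu>0$, near the steady state with velocity $(y,0)$ and magnetic field $(\beta,0)$. The perturbations $u=(u^1,u^2)$ and $b=(b^1,b^2)$ of these two fields solve
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_tu+y\partial_xu+u^2e_1-\beta\partial_xb-\nu\Delta u+\nabla\pi=b\cdot\nabla b-u\cdot\nabla u,\\
\partial_tb+y\partial_xb-b^2e_1-\beta\partial_xu-\mu\Delta b=b\cdot\nabla u-u\cdot\nabla b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u^{in},b^{in}).
\end{array}\right.
\end{equation}
Throughout the paper,
\[
Z(t,X,Y)=(u,b)(t,X+tY,Y),\qquad \kappa=\max\{\nu,\mu\},\qquad\lambda=\min\{\nu,\mu\}.
\]
The question we address was posed for \eqref{mhd} by Wang and Zhang \cite{WZ}, after \cite{BGM}.

\medskip
\noindent\textbf{Stability threshold}: Find the best exponents $\gamma_1,\gamma_2$ such that data of size $\ll\nu^{\gamma_1}\mu^{\gamma_2}$ in a Sobolev space lead to stability.
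\medskip

Here stability means that the profile $Z$ stays of the size of the data in a Sobolev norm and that its $x$-dependent part decays.

For the 2D Navier--Stokes equations, stability was proved at size $\nu^{1/2}$ in \cite{BVW} and at size $\nu^{1/3}$ in \cite{MZ,WeZ}. For MHD, the first threshold is due to Liss \cite{L}, in three dimensions. In two dimensions, Chen and Zi \cite{CZ} obtained the exponent $\frac56+$ for $\nu=\mu$, and Dolce \cite{D} reached $\nu^{2/3}$ for $\mu^3\lesssim\nu\le\mu$. Knobel \cite{K1} treated $\mu\le\nu$ and found a norm inflation of size $\nu\mu^{-1/3}$ when $\mu\lesssim\nu^3$. Wang and Zhang \cite{WZ} covered all $\nu,\mu\le1$ for $|\beta|>\frac12$, with the thresholds
\begin{equation}\label{old}
\nu^{\frac12}\mu^{\frac13}\ \ (\nu\le\mu^3),\qquad \lambda^{\frac12}\ \ (\mu^3\le\nu\le\mu^{\frac13}),\qquad \nu^{-1}\mu^{\frac56}\ \ (\mu^{\frac13}\le\nu).
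\end{equation}
Knobel \cite{K2} then lowered the exponent to $\frac13+$. The most recent result is that of Wu, Yu and Zhu \cite{WYZ}, who prove stability at size $\lambda^{1/3}$ in $H^N$, $N>10$, provided $|\beta|\ge(\nu+\mu)/(3\sqrt{\nu\mu})$. We refer to \cite{WYZ} for further work, including that of Jin, Ren and Wei. Partial dissipation is studied in \cite{KZ}, and for $\nu=0$ Zhao and Zi \cite{ZZ} proved stability in a strong field for Gevrey perturbations.

All these Sobolev thresholds vanish with the smaller diffusivity, and none exceeds the Navier--Stokes size $\nu^{1/3}$. This matters because $\nu$ and $\mu$ are rarely comparable: $\nu\ll\mu$ in liquid metals, and $\mu\ll\nu$ in hot dilute plasmas. Our main result is that the smaller diffusivity drops out of the threshold for smooth data.

\begin{theorem}\label{main}
Let $\beta\ne0$, $A\ge1$, $P\ge0$, and let $n\ge3$ and $N\ge60An+6P$ be integers. There are an absolute constant $c>0$ and constants $\epsilon_0,\kappa_0,C>0$, depending only on $\beta$ and $N$, with the following property. If $\kappa\le\kappa_0$, $\lambda\ge\kappa^A$, and the divergence-free initial datum satisfies
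\begin{equation}\label{small}
\|(u^{in},b^{in})\|_{H^N}=\epsilon\le\epsilon_0\,\kappa^{\frac13}|\log\kappa|^{-\frac43},
\end{equation}
then the solution of \eqref{mhd} is global, and for all $t\ge0$
\begin{subequations}
\begin{align}
&\|Z(t)\|_{H^n}\le C\epsilon,\label{est1}\\
&\|Z_{\ne}(t)\|_{H^n}+\jb t\|(u^2,b^2)(t,X+tY,Y)\|_{H^{n-1}}\le C\epsilon\Big(e^{-c\kappa t^3}+\kappa^Pe^{-c\lambda^{1/3}t}\Big).\label{est2}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
Up to the logarithm, $(\gamma_1,\gamma_2)=(0,\frac13)$ when $\nu\le\mu$, and $(\gamma_1,\gamma_2)=(\frac13,0)$ when $\mu\le\nu$. This holds along every power law $\nu=\mu^a$, $0<a<\infty$, and for every fixed nonzero field. For example, if $\nu=\mu^{10}$, then \eqref{old} allows data of size $\mu^{16/3}$, the Navier--Stokes size is $\mu^{10/3}$, and Theorem \ref{main} allows $\mu^{1/3}|\log\mu|^{-4/3}$. Enhanced dissipation also takes place on the shorter time scale $\kappa^{-1/3}$, apart from a remainder of relative size $\kappa^P$ with $P$ arbitrary.
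\end{remark}

The next theorem shows that neither the exponent nor the dependence of $N$ on $A$ is an artifact of the proof.

\begin{theorem}\label{opt}
Let $\beta\ne0$ and $N\ge n\ge4$.
\begin{enumerate}
\item[(i)] Along any sequence of parameters $(\nu,\mu,\epsilon)$ with $\epsilon\to0$ and $\epsilon\kappa^{-1/3}\to\infty$, there are smooth data of norm $\epsilon$ in $H^N$ such that $\epsilon^{-1}\sup_t\|Z(t)\|_{H^n}\to\infty$.
\item[(ii)] Let $A>3(N-n+1)$ and $\mu=\nu^A$. For all small $\nu$ there are arbitrarily small smooth nonzero data such that
\[
\sup_t\|Z(t)\|_{H^n}\gtrsim\nu^{N-n+1-\frac A3}\,\|(u^{in},b^{in})\|_{H^N}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The results have three limitations. First, the theorems of \cite{WZ,WYZ} need a fixed number of derivatives and lose none, while Theorem \ref{main} loses a number that grows with $A$. By Theorem \ref{opt}(ii) this is unavoidable when $\mu\ll\nu$. We do not know whether it is when $\nu\ll\mu$. Second, because of the logarithm, the size \eqref{small} exceeds $\lambda^{1/3}$ only when $\kappa/\lambda\gg|\log\kappa|^4$. Third, Theorem \ref{opt}(i) concerns the estimate \eqref{est1} in the frame of the Couette flow, which is the frame used in \cite{WZ,WYZ}. It comes from the drift caused by the perturbed mean flow and does not assert a transition to turbulence.
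\end{remark}

\noindent\textbf{Idea of the proof}: An Alfv\'en wave shares its energy equally between $u$ and $b$, so it is damped with diffusivity $(\nu+\mu)/2\approx\kappa$. This fails only at frequencies so high that diffusion is faster than the oscillation. There one of the two fields survives until the time $\lambda^{-1/3}$, and an energy estimate that treats all frequencies alike inherits this slow rate. However, smooth data put very little energy at such frequencies. We show that the nonlinearity cannot move more energy there before the waves have died out. The proof has three steps, organized around a time $T\approx(\kappa^{-1}|\log\kappa|)^{1/3}$.

First, we propagate the $H^N$ norm of $Z$ up to time $T$. This step uses no smoothing or decay from the diffusion, and so it is uniform in $\lambda$. Second, we show that the low nonzero modes decay like $e^{-c\kappa t^3}$ in the nonlinear problem. Hence at time $T$ the solution is within about $\epsilon\kappa^{N/6}$ of a shear flow, which is less than a high power of $\lambda$. This shear flow differs from Couette flow by $\epsilon$, which may be far larger than $\lambda^{1/3}$. Third, we prove that such a shear flow is stable under perturbations that are polynomially small in $\lambda$. Since any polynomial loss is affordable at this point, one time-independent multiplier suffices, and no change of coordinates is needed.

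Several tools come from earlier work. The cross term in the energy is that of Dolce \cite{D}. The weight $W$ is a variant of the multiplier of Wei and Zhang \cite{WeZ}, see also \cite{K2,WYZ}. The multiplier $m$ is modelled on those of \cite{L,ZZ,WZ}. The transfer of dissipation between $u$ and $b$ by the background field is classical, and is used near Couette flow in \cite{KZ,ZZ}. The linear mechanism in Theorem \ref{opt}(ii) is the one found in \cite{K1}.

\section{Preliminary}
\subsection{Notation}
We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\jb r=(1+|r|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm. The average of $g$ in $x$ is $g_0$, and $g_{\ne}=g-g_0$. A divergence-free field $v\in L^2$ has $v_0^2=0$. Frequencies are $\xi=(k,\eta)\in\mathbb Z\times\mathbb R$, and $\int\dd\xi=\sum_k\int\dd\eta$. The Fourier transform is normalized so that $\widehat{gh}=\hat g*\hat h$. Unless stated otherwise, constants in $\lesssim$ depend only on $\beta$ and $N$.

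We fix
\begin{equation}\label{times}
T=\big(50N\kappa^{-1}|\log\kappa|\big)^{\frac13},\qquad T_0=\kappa^{-\frac13},\qquad R=\kappa^{-\frac16},
\end{equation}
and take $\kappa_0$ so small that $3\le T\le\kappa^{-1/2}$, $2R\le T_0\le T$ and $e^{\kappa^{1/3}T}\le\kappa^{-1}$.

We use without comment the standard local theory. The system \eqref{mhd} has a unique maximal solution in $H^N$, which continues as long as $\|\nabla(u,b)\|_{L^\infty}$ is integrable in time, and energy estimates may be carried out as for smooth solutions.

\subsection{Reformulation of the equations}
For $\xi=(k,\eta)$ put
\[
\xi_t=(k,\eta-kt),\qquad\xi^\perp=(\eta,-k),\qquad e(\xi)=\xi_t^\perp/|\xi_t|,\qquad p=|\xi_t|^2.
\]
For $k\ne0$ let $s=t-\eta/k$ and $\theta=s/\jb s^2$, so that $p=k^2\jb s^2$. For $k=0$ let $\theta=0$. We often use
\begin{equation}\label{peetre}
\jb s^{-1}\lesssim\jb\xi/\jb t\qquad(k\ne0).
\end{equation}
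Let $Z^\pm$ be the profiles of the Els\"asser fields $u\pm b$. By incompressibility, $\hat Z^\pm=f^\pm e$ for scalar functions $f^\pm$. We write $f=(f^+,f^-)$, so $|f|^2=2|\hat Z|^2$. Taking the scalar product of the equations with $e$ removes the pressure. Since $e\cdot\partial_te=0$ and the product of the two components of $e$ is $\theta$, we get
\begin{equation}\label{feq}
\partial_tf^\pm=\Big(\pm i\beta k-\frac{\nu+\mu}2p\Big)f^\pm-\Big(\theta+\frac{\nu-\mu}2p\Big)f^\mp+\cN^\pm.
\end{equation}
The term $\cN^\pm$ comes from $-Z^\mp\cdot\nabla_LZ^\pm$, where $\nabla_L=(\partial_X,\partial_Y-t\partial_X)$. With $\zeta=(\ell,\zeta_2)=\xi-\xi'$, it is
\begin{equation}\label{Ndef}
\cN^\pm(\xi)=-i\int\Gamma(\xi,\xi')f^\mp(\zeta)f^\pm(\xi')\dd\xi',\qquad
\Gamma(\xi,\xi')=\frac{\zeta^\perp\cdot\xi'}{|\zeta_t|}\,e(\xi)\cdot e(\xi').
\end{equation}
Here we used the identities
\begin{equation}\label{cross}
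\zeta_t^\perp\cdot\xi'_t=\zeta^\perp\cdot\xi'=\zeta^\perp\cdot\xi=\zeta_t^\perp\cdot\xi_t.
\end{equation}

\subsection{The Fourier multipliers}
The first weight is used for $0\le t\le T$. Let $C_1=C_1(\beta)$ be the constant of Proposition \ref{lin1} below, and set
\[
\rho(r)=\frac{C_1}{\jb r^2}+\frac1{\jb r\log T},\qquad
\Phi_l(t,\eta)=\int_0^t\rho\Big(\tau-\frac\eta l\Big)\dd\tau\quad(l\in\mathbb Z\setminus\{0\}),\qquad\Phi_0=0,
\]
\[
W(t,\xi)=\sum_{l}\frac{\Phi_l(t,\eta)}{\jb{k-l}^3},\qquad
G(t,\xi)=\sum_{l\ne0}\frac1{\jb{k-l}^3\jb{t-\eta/l}},\qquad H=1+\jb tG.
\]

\begin{lemma}\label{lemW}
For $0\le t\le T$ and $\zeta=\xi-\xi'$,
\begin{subequations}
\begin{align}
&0\le W\lesssim1,\qquad\partial_tW\ge C_1\jb s^{-2}\mathbf 1_{k\ne0}+G/\log T,\label{W1}\\
&H(\xi)\lesssim\jb\zeta^4H(\xi'),\qquad H\ge1+t\jb s^{-1}\mathbf 1_{k\ne0},\label{W2}\\
&\jb k|\partial_\eta W|\lesssim1,\label{W3}\\
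&\jb\xi|W(\xi)-W(\xi')|\lesssim\jb\zeta^6\jb tH(\xi).\label{W4}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The integral of $\rho$ over any interval of length at most $20T$ is $O(1)$, so $\Phi_l\lesssim1$ and $W\lesssim1$. The lower bounds in \eqref{W1} and \eqref{W2} follow from the definitions, using the summand $l=k$. The first bound in \eqref{W2} follows from $\jb{r}^{-1}\lesssim\jb{r-r'}\jb{r'}^{-1}$, applied to both factors of each summand of $G$.

Let $d=\eta/l$. Then $\partial_\eta\Phi_l=l^{-1}(\rho(-d)-\rho(t-d))$. Hence $|\partial_\eta\Phi_l|\lesssim|l|^{-1}$, which gives \eqref{W3}. Also $|\eta\partial_\eta\Phi_l|\lesssim|d|(\jb d^{-1}+\jb{t-d}^{-1})\lesssim\jb t$, and so
\begin{equation}\label{Weta}
\jb\xi|\partial_\eta W|\lesssim\jb t.
\end{equation}
Next we claim that
\begin{equation}\label{Wk}
\jb\xi|W(k,\eta)-W(k-1,\eta)|\lesssim\jb tH(\xi).
\end{equation}
The difference equals $\sum_l\jb{k-l}^{-3}(\Phi_l-\Phi_{l-1})$, and $\jb\xi\le|k-l|+\jb l+|\eta|$. The term $|k-l|$ contributes $O(1)$. It remains to estimate $D_l=(\jb l+|\eta|)|\Phi_l-\Phi_{l-1}|$.

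If $l\in\{0,1\}$, then $D_l\lesssim\jb t$, because $\Phi_{\pm1}\lesssim1$, and $\Phi_{\pm1}\lesssim t/\jb\eta$ when $|\eta|\ge2t$.

Otherwise let $d'=\eta/(l-1)$. Then $d'$ lies between $d/2$ and $2d$, $|d-d'|\le2|d|/|l|$, and $\jb l+|\eta|\lesssim|l|\jb d$. If $|d|\ge4t$, the bound $|\rho'(r)|\lesssim\jb r^{-2}$ gives $|\Phi_l-\Phi_{l-1}|\lesssim t|d-d'|\jb d^{-2}$, so $D_l\lesssim t$. If $|d|<4t$, we use
\[
\Big|\int_{r'}^r\rho\Big|\lesssim|r-r'|\big(\jb r^{-1}+\jb{r'}^{-1}\big),\qquad|r|,|r'|\le10T.
\]
This is clear if $r,r'$ have the same sign. If not, the left side is $\lesssim\min\{1,|r-r'|\}$ and $|r|\le|r-r'|$, so it holds again. Applying it at both ends of $\Phi_l=\int_{-d}^{t-d}\rho$ gives
\[
D_l\lesssim\jb t+\jb t^2\big(\jb{t-d}^{-1}+\jb{t-d'}^{-1}\big).
\]
Summation in $l$ proves \eqref{Wk}.

Finally, join $\xi$ to $\xi'$ by moving first in $\eta$ and then in $k$. The path has length $\lesssim|\zeta|$, and each of its points $\xi''$ satisfies $\jb\xi\lesssim\jb\zeta\jb{\xi''}$ and $H(\xi'')\lesssim\jb\zeta^4H(\xi)$. Thus \eqref{Weta} and \eqref{Wk} imply \eqref{W4}.
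\end{proof}

The second multiplier is used for $t\ge T$. Define
\[
\varrho(s)=\frac4{\jb s}\mathbf 1_{\{\jb s\le2\lambda^{-1/3}\}},\qquad m(s)=\exp\Big(-\int_{-\infty}^s\varrho\Big).
\]

\begin{lemma}\label{lemm}
With absolute constants,
\begin{gather}
\lambda^3\lesssim m\le1,\qquad\varrho(s)+\tfrac12\lambda\jb s^2\ge4\jb s^{-1},\label{m1}\\
m(s)\lesssim\jb{s-s'}^8m(s'),\qquad|m(s)-m(s')|\lesssim|s-s'|\jb{s-s'}^9\frac{m(s')}{\jb{s'}}.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
The integral of $\varrho$ over an interval of length $L$ is at most $8\log(1+L)$. This gives $m\gtrsim\lambda^{8/3}$ and the first bound in \eqref{m2}. The second follows from $|m'|\le4m/\jb s$. For $\jb s\ge2\lambda^{-1/3}$ we have $\frac12\lambda\jb s^3\ge4$, which completes \eqref{m1}.
\end{proof}

\section{Linear Problem}
We state three linear estimates, each with an arbitrary forcing term $\cN$. They are proved in the appendix. For $k\ne0$ and a real function $q(t,\xi)$, define
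\[
Q[q]=|f|^2+\frac{2q}{\beta k}\im\big(f^+\overline{f^-}\big).
\]
Let $Q_1=Q[q_1]$ with $q_1=s/(a^2+s^2)$ and $a=1+|\beta|^{-1}$. For $k=0$ let $Q_1=|f|^2$. The first estimate holds at all frequencies and does not involve $\lambda$.

\begin{proposition}\label{lin1}
We have $\frac12|f|^2\le Q_1\le2|f|^2$. There is $C_1=C_1(\beta)$ such that solutions of \eqref{feq} satisfy
\[
\partial_tQ_1\le C_1\big(\jb s^{-2}\mathbf 1_{k\ne0}+\kappa\big)Q_1+2\re(\bar f\cdot\cN)+C_1\mathbf 1_{k\ne0}\frac{|f||\cN|}{|\xi_t|}.
\]
If $\nu=\mu=0$, $\cN=0$ and $k\neq0$, then $|\partial_tQ_1|\le C_1\jb s^{-2}Q_1$.
\end{proposition}

The second estimate shows that the modes in $\cB=\{\xi:k\ne0,\ |\xi|\le R\}$ are damped by the larger diffusivity. Let $Q_2=Q[q_2]$ with $q_2=\theta+\frac{\nu-\mu}2p$.

\begin{proposition}\label{lin2}
If $\kappa_0$ is small, $\xi\in\cB$ and $T_0\le t\le T$, then $\frac12|f|^2\le Q_2\le2|f|^2$, and solutions of \eqref{feq} satisfy
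\[
\partial_tQ_2\le-\frac{\kappa t^2}{32}Q_2+\frac C{\kappa t^2}\frac{|\cN|^2}{k^2}.
\]
\end{proposition}

The third estimate concerns the linearization at a shear flow $V=y+\bar u(t,y)$, $B=\beta+\bar b(t,y)$, in the original variables $(x,y)$. Primes denote derivatives in $y$. Let $r=(v,h)$ be a pair of divergence-free fields solving
\begin{equation}\label{req}
\left\{\begin{array}{l}
\partial_tv+V\partial_xv+V'v^2e_1-B\partial_xh-B'h^2e_1-\nu\Delta v+\nabla\pi=\cN_v,\\
\partial_th+V\partial_xh+B'v^2e_1-B\partial_xv-V'h^2e_1-\mu\Delta h=\cN_h.
\end{array}\right.
\end{equation}
With $\curl v=\partial_yv^1-\partial_xv^2$, put
\[
\Theta=(\curl v,\curl h)_{\ne},\qquad\cE=\|m\Theta\|^2,
\]
where $m$ acts with the symbol $m(-\eta/k)$ on the Fourier transform in $(x,y)$.

\begin{proposition}\label{lin3}
There are absolute constants $\epsilon_1,c_1\in(0,1)$ and $C$ such that the following holds. If $\|(\bar u,\bar b)(t)\|_{H^{12}}\le\epsilon_1$, then $\lambda^6\|r_{\ne}\|_{H^1}^2\lesssim\cE\lesssim\|r_{\ne}\|_{H^1}^2$ and
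\[
\ddt\cE+2c_1\lambda^{\frac13}\cE+c_1\lambda^7\|r_{\ne}\|_{H^2}^2\le C\|(\cN_v,\cN_h)\|\,\|r_{\ne}\|_{H^2}.
\]
\end{proposition}

\section{Nonlinear Estimates}
In this section the hypotheses of Theorem \ref{main} are in force, and $\epsilon_0$ is small. By \eqref{small} and \eqref{times},
\begin{equation}\label{epsT}
\epsilon\,T\log T\lesssim\epsilon_0,\qquad\kappa T\le1.
\end{equation}

\subsection{Energy functionals and the bootstrap argument}
On $[0,T]$ we use
\[
w=\jb\xi^Ne^{-W},\qquad E(t)=\int w^2Q_1\dd\xi,\qquad CK(t)=\int Gw^2|f|^2\dd\xi.
\]
By \eqref{W1} and Proposition \ref{lin1}, $E\approx\|Z\|_{H^N}^2$ and
\begin{equation}\label{Eineq}
\ddt E+\frac{CK}{\log T}\le C_1\kappa E+I_1+I_2,
\end{equation}
where
\[
I_1=2\re\int w^2\bar f\cdot\cN\dd\xi,\qquad I_2=C_1\int_{k\ne0}w^2\frac{|f||\cN|}{|\xi_t|}\dd\xi.
\]
The following three propositions are the three steps of the proof.

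\begin{proposition}\label{step1}
The solution exists on $[0,T]$, and $\|Z(t)\|_{H^N}\lesssim\epsilon$ there.
\end{proposition}

\begin{proposition}\label{step2}
For $0\le t\le T$, we have $\|Z_{\ne}(t)\|\lesssim\epsilon\big(e^{-\kappa t^3/300}+\kappa^{(N-1)/6}\big)$.
\end{proposition}

For $t\ge T$, let $\bar u$ and $\bar b$ solve
\[
\partial_t\bar u=\nu\partial_y^2\bar u,\qquad\partial_t\bar b=\mu\partial_y^2\bar b,\qquad(\bar u,\bar b)(T)=(u_0^1,b_0^1)(T).
\]
By Proposition \ref{step1}, $\|(\bar u,\bar b)(t)\|_{H^N}\lesssim\epsilon$ for all $t\ge T$. The pair $(\bar ue_1,\bar be_1)$ solves \eqref{mhd}. Hence $r=(v,h)=(u-\bar ue_1,b-\bar be_1)$ solves \eqref{req} with
\begin{equation}\label{Nr}
\cN_v=h\cdot\nabla h-v\cdot\nabla v,\qquad\cN_h=h\cdot\nabla v-v\cdot\nabla h,\qquad r(T)=(u,b)_{\ne}(T).
\end{equation}

\begin{proposition}\label{step3}
Let $\sigma=2n$ and $\delta=\|r(T)\|_{H^\sigma}$. There is $\epsilon_2=\epsilon_2(N)>0$ such that, if $\delta\le\epsilon_2\lambda^{\sigma+4}$, then the solution is global and for $t\ge T$
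\[
\|r(t)\|_{H^\sigma}\lesssim\lambda^{-\sigma}\delta,\qquad\|r_{\ne}(t)\|_{H^1}\lesssim\lambda^{-3}\delta\,e^{-c_1\lambda^{1/3}(t-T)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Interpolation between Propositions \ref{step1} and \ref{step2} gives, for $t\le T$,
\[
\|Z_{\ne}(t)\|_{H^n}\lesssim\epsilon\big(e^{-\kappa t^3/600}+\kappa^{N/6-n}\big).
\]
On this interval $\kappa^{N/6-n}\le\kappa^{P+1}\le\kappa^Pe^{-\lambda^{1/3}t}$. So \eqref{est1} and the bound for $Z_{\ne}$ in \eqref{est2} hold on $[0,T]$.

Since $e^{-\kappa T^3/300}=\kappa^{N/6}$, the same interpolation gives $\|Z_{\ne}(T)\|_{H^{2n}}\lesssim\epsilon\kappa^{N/6-n}$. Returning to the variables $(x,y)$ costs a factor $T^{2n}\le\kappa^{-n}$. As $N/6-2n\ge8An+P$ and $\kappa^A\le\lambda$, we obtain
\[
\delta\lesssim\epsilon\kappa^{N/6-2n}\le\epsilon\kappa^P\lambda^{8n}.
\]
Thus Proposition \ref{step3} applies. For $t\ge T$ the zero mode is bounded in $H^n$ by $C\epsilon+C\lambda^{-2n}\delta\lesssim\epsilon$. For the other modes,
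\[
\|Z_{\ne}(t)\|_{H^n}\lesssim\jb t^n\|r_{\ne}\|^{\frac12}\|r\|_{H^{2n}}^{\frac12}
\lesssim\epsilon\kappa^P\lambda^{6n}\jb t^ne^{-\frac12c_1\lambda^{1/3}(t-T)}
\lesssim\epsilon\kappa^Pe^{-\frac14c_1\lambda^{1/3}t}.
\]
In the last step we used $e^{\lambda^{1/3}T}\le\lambda^{-1}$ and $\jb t^ne^{-c_1\lambda^{1/3}t/4}\lesssim\lambda^{-n/3}$.

Finally, the second component of $\hat Z^\pm$ has modulus $|f^\pm|/\jb s$ for $k\neq0$ and vanishes for $k=0$. The bound for $(u^2,b^2)$ therefore follows from \eqref{peetre}.
\end{proof}

\subsection{A preliminary lemma}
\begin{lemma}\label{lemG}
The kernel in \eqref{Ndef} satisfies
\begin{subequations}
\begin{align}
&|\Gamma|\le|\xi_t|,\qquad|\Gamma|\le|\xi'|H(\zeta),\label{G1}\\
&|\Gamma|\le|k|\quad\text{if }\ell=0,\label{G2}\\
&|\Gamma|\lesssim\jb t^{-1}\jb\zeta^2\min\{|\xi|,|\xi'|\}\quad\text{if }\ell\ne0,\label{G3}\\
&|\Gamma|\lesssim|k|\big(1+|\zeta|\mathbf 1_{|\zeta|>R}\big)\quad\text{if }\xi\in\cB\text{ and }t\ge2R.\label{G4}
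\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{cross}, we have $|\Gamma|\le|\xi_t|$ and $|\Gamma|\le|\zeta|\min\{|\xi|,|\xi'|\}/|\zeta_t|$. Moreover $|\zeta|\le|\zeta_t|+|\ell|t\le|\zeta_t|H(\zeta)$ by \eqref{W2}. This proves \eqref{G1}. If $\ell=0$, then $|\zeta^\perp\cdot\xi|=|\zeta_t||k|$, which is \eqref{G2}. If $\ell\ne0$, then $|\zeta_t|\gtrsim\jb t/\jb\zeta$ by \eqref{peetre}, which gives \eqref{G3}.

For \eqref{G4} we may assume $\ell\ne0$. If $|\zeta|\le t/2$, then $|\zeta_t|\ge|\ell|t/2$ and $|\zeta^\perp\cdot\xi|\le|\ell|R+|k|t/2$, so $|\Gamma|\le2|k|$. If $|\zeta|>t/2\ge R$, then $|\Gamma|\le|\xi_t|\lesssim|k|t\lesssim|k||\zeta|$.
\end{proof}

\subsection{Proof of the bootstrap for $t\le T$}
We prove Proposition \ref{step1}. The main point is the estimate
\begin{equation}\label{Iest}
|I_1|+I_2\lesssim\sqrt E\,\big(E+T\,CK\big).
\end{equation}
Since $N\ge12$, we have $\|\jb\xi^{10}f\|_{L^1}\lesssim\sqrt E$.

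\medskip\noindent\textbf{Treatment of $I_2$.} By \eqref{G1}, $|\cN|/|\xi_t|\lesssim|f|*|f|$. As $w(\xi)\lesssim\jb\zeta^N+\jb{\xi'}^N$, Young's inequality gives $I_2\lesssim E^{3/2}$.

\medskip\noindent\textbf{Treatment of $I_1$.} The fields $Z^\mp$ are real and $\nabla_L\cdot Z^\mp=0$. Hence $Z^\mp\cdot\nabla_L(wZ^\pm)$ is orthogonal to $wZ^\pm$. Subtracting this vanishing term, we get
\[
|I_1|\lesssim\iint\mathcal K\,|f(\zeta)|\,|f(\xi')|\,w(\xi)|f(\xi)|\dd\xi'\dd\xi,\qquad\mathcal K=|\Gamma|\,|w(\xi)-w(\xi')|.
\]
In the region $|\zeta|\le|\xi'|/2$ we have $\jb\xi\approx\jb{\xi'}$ and
\[
|w(\xi)-w(\xi')|\lesssim\jb{\xi'}^N\Big(\frac{|\zeta|}{\jb\xi}+|W(\xi)-W(\xi')|\Big).
\]
If $\ell=0$, then \eqref{G2} and \eqref{W3} give $\mathcal K\lesssim|\zeta|\jb{\xi'}^N$. If $\ell\ne0$, then \eqref{G3} and \eqref{W4} give $\mathcal K\lesssim\jb\zeta^8\jb{\xi'}^NH(\xi)$. In both cases, by \eqref{W2},
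\[
\mathcal K\lesssim\jb\zeta^{10}\jb{\xi'}^N\sqrt{H(\xi)H(\xi')}.
\]
In the region $|\zeta|>|\xi'|/2$ we have $w(\xi)+w(\xi')\lesssim\jb\zeta^N$. By \eqref{G1}, and by \eqref{W2} for the pair $\zeta,\xi$,
\[
\mathcal K\lesssim\jb\zeta^N|\xi'|H(\zeta)\lesssim\jb{\xi'}^3\jb\zeta^N\sqrt{H(\zeta)H(\xi)}.
\]
Young's inequality in each region yields
\[
|I_1|\lesssim\|\jb\xi^{10}f\|_{L^1}\int H\jb\xi^{2N}|f|^2\dd\xi\lesssim\sqrt E\,(E+T\,CK).
\]
This proves \eqref{Iest}.

\medskip\noindent\textbf{Conclusion of the bootstrap argument.} We have $E(0)\le C_2\epsilon^2$ for a constant $C_2$. Suppose that $E\le4C_2e^{C_1}\epsilon^2$ on $[0,t]\subset[0,T]$. By \eqref{epsT}, the term $\sqrt E\,T\,CK$ is absorbed by the left side of \eqref{Eineq}. Hence $\ddt E\le(C_1\kappa+C\epsilon)E$, and
\[
E(t)\le C_2e^{C_1+C\epsilon T}\epsilon^2\le2C_2e^{C_1}\epsilon^2.
\]
By continuity the solution exists, and this bound holds, on all of $[0,T]$. \qed

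\subsection{Decay of the nonzero modes for $t\le T$}
We prove Proposition \ref{step2}. For $t\le T_0$ it follows from Proposition \ref{step1}. For $T_0\le t\le T$ let $E_{\cB}=\int_{\cB}Q_2\dd\xi$. By Proposition \ref{step1},
\begin{equation}\label{tail}
\|f\mathbf 1_{k\ne0}\|\lesssim\sqrt{E_{\cB}}+\epsilon R^{-N}.
\end{equation}
When $k\ne0$, at least one factor in \eqref{Ndef} is a nonzero mode. So \eqref{G4}, Young's inequality and $\|f\|_{L^1}\lesssim\epsilon$ give
\[
\|\cN/k\|_{L^2(\cB)}\lesssim\epsilon\|f\mathbf 1_{k\ne0}\|+\epsilon\big\||\xi|f\mathbf 1_{|\xi|>R}\big\|\lesssim\epsilon\big(\sqrt{E_{\cB}}+\epsilon R^{1-N}\big).
\]
We insert this in Proposition \ref{lin2}. Since $\epsilon\le\epsilon_0\kappa^{1/3}\le\epsilon_0\kappa t^2$, we obtain
\[
\ddt E_{\cB}\le-\frac{\kappa t^2}{48}E_{\cB}+C\kappa t^2\epsilon^2R^{2-2N}.
\]
As $E_{\cB}(T_0)\lesssim\epsilon^2$ and $\kappa T_0^3=1$, it follows that $E_{\cB}\lesssim\epsilon^2(e^{-\kappa t^3/144}+R^{2-2N})$. Now \eqref{tail} and $R=\kappa^{-1/6}$ finish the proof. \qed

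\subsection{Proof of the bootstrap for $t\ge T$}
We prove Proposition \ref{step3}. Note that $6\le\sigma\le N-2$. Let $c_2>0$ be a small absolute constant, and suppose that on $[T,t]$
\begin{equation}\label{bs}
\|r\|_{H^1}\le c_2\lambda^7,\qquad\|r\|_{H^\sigma}\le1.
\end{equation}

\noindent\textbf{Nonzero modes.} The zero modes are horizontal and independent of $x$, so they do not interact with each other in \eqref{Nr}. Therefore
\begin{equation}\label{Nbound}
\|(\cN_v,\cN_h)\|\lesssim\|r\|_{L^4}\|\nabla r_{\ne}\|_{L^4}+\|r_{\ne}\|_{L^\infty}\|\nabla r_0\|\lesssim\|r\|_{H^1}\|r_{\ne}\|_{H^2}.
\end{equation}
By \eqref{bs}, the right side in Proposition \ref{lin3} is at most $\frac12c_1\lambda^7\|r_{\ne}\|_{H^2}^2$. Since $\cE(T)\lesssim\delta^2$, we get
\begin{equation}\label{rne}
\|r_{\ne}(t)\|_{H^1}\lesssim\lambda^{-3}\delta\,e^{-c_1\lambda^{1/3}(t-T)},\qquad\int_T^t\|r_{\ne}\|_{H^2}^2\dd\tau\lesssim\lambda^{-7}\delta^2.
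\end{equation}

\noindent\textbf{Zero mode.} Averaging \eqref{req} in $x$ shows that $v_0^1$ and $h_0^1$ solve heat equations with zero data at time $T$. The forcing terms have the form $\partial_yS$, where $S$ is the average of a quadratic expression in $r_{\ne}$. As in \eqref{Nbound}, $\|S\|_{H^1}\lesssim\|r\|_{H^1}\|r_{\ne}\|_{H^2}$. By \eqref{bs} and \eqref{rne},
\[
\|r_0(t)\|_{H^1}^2\lesssim\lambda^{-1}\int_T^t\|S\|_{H^1}^2\dd\tau\lesssim\lambda^{-1}\lambda^{14}\lambda^{-7}\delta^2\le\delta^2.
\]
Thus $\|r\|_{H^1}\lesssim\lambda^{-3}\delta\le\epsilon_2\lambda^7$.

\medskip\noindent\textbf{Higher norms.} The functions $V'$ and $B'$ are bounded in $W^{\sigma,\infty}$, and the terms with $V\partial_x$ and $B\partial_x$ are skew-symmetric. The usual commutator estimates therefore give
\[
\ddt\|r\|_{H^\sigma}^2+2\lambda\|\nabla r\|_{H^\sigma}^2\le C(1+\|\nabla r\|_{L^\infty})\|r\|_{H^\sigma}^2\le C'\|r\|_{H^\sigma}^2.
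\]
Splitting frequencies at $|\xi|^2=(C'+1)/\lambda$, we find
\[
\ddt\|r\|_{H^\sigma}^2+\|r\|_{H^\sigma}^2\lesssim\lambda^{-\sigma}\|r\|^2\lesssim\lambda^{-\sigma-6}\delta^2.
\]
Hence $\|r\|_{H^\sigma}\lesssim\lambda^{-\sigma}\delta\le\epsilon_2$.

For small $\epsilon_2$, both bounds in \eqref{bs} hold at time $T$ and have been improved by a factor of two. So they hold for all $t\ge T$. In particular $\nabla(u,b)$ stays bounded and the solution is global. \qed

\section{Optimality}
\begin{proof}[Proof of Theorem \ref{opt}(i)]
Take $b^{in}=0$ and
\[
u^{in}=\epsilon\big(g(y)e_1+(\partial_y,-\partial_x)(g(y)\cos x)\big),\qquad g(y)=c_*e^{-y^2},
\]
where $c_*$ makes the $H^N$ norm equal to $\epsilon$. Suppose that $\sup_t\|Z\|_{H^n}\le C_*\epsilon$ along a subsequence. From now on constants may depend on $C_*$. Let
\[
F^\pm(t,Y)=\epsilon^{-1}\int f^\pm(t,1,\eta)e^{i\eta Y}\dd\eta.
\]
These functions are bounded in $H^4(\mathbb R)$. We regard $\theta=(t-\eta)/\jb{t-\eta}^2$ as a Fourier multiplier in $Y$.

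By \eqref{G3}, the part of $\cN^\pm$ with $\ell\ne0$ is $O(\epsilon^2\jb t^{-1})$ in $L^2$. By \eqref{G2}, the part with $\ell=0$ vanishes for $k=0$. Hence the zero mode $Z_0^{\pm,1}$ of the first component of $Z^\pm$ satisfies
\[
\|Z_0^{\pm,1}(t)-\epsilon g\|\lesssim\epsilon^2\log(2+t)+\kappa\epsilon t.
\]
For $k=1$ and $\ell=0$ we have $\Gamma f^\mp(\zeta)=\hat Z^{\mp,1}(\zeta)\,e(\xi)\cdot e(\xi')$, and
\[
|e(\xi)\cdot e(\xi')-1|\le2|\zeta|/|\xi'_t|\lesssim|\zeta|\jb{\xi'}/\jb t.
\]
The diffusion terms in \eqref{feq} are $O(\kappa\epsilon\jb t^2)$ in $L^2$. Altogether,
\begin{equation}\label{Feq}
\partial_tF^\pm=i(\pm\beta-\epsilon g)F^\pm-\theta F^\mp+\mathcal R^\pm,
\end{equation}
with $\|\mathcal R\|\lesssim\epsilon\jb t^{-1}+\epsilon^2\log(2+t)+\kappa\jb t^2$. Since $\kappa/\epsilon^3\to0$, we have $\int_0^{\tau/\epsilon}\|\mathcal R\|\dd t\to0$ for every fixed $\tau>0$.

Let $F_*$ solve \eqref{Feq} with $\epsilon=0$, $\mathcal R=0$ and the same initial value as $F$. For each fixed $t_0$, Gronwall's inequality gives $F(t_0)\to F_*(t_0)$ in $L^2$. By the last assertion of Proposition \ref{lin1}, $\|F_*(t_0)\|\ge c_0$ with $c_0>0$ independent of $t_0$.

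Put $\tilde F^\pm=F^\pm\pm\frac i{2\beta}\theta F^\mp$. By \eqref{peetre}, $\|\tilde F-F\|\lesssim\jb t^{-1}$. When we differentiate $\tilde F^\pm$, the terms $\theta F^\mp$ cancel, and \eqref{peetre} gives
\[
\big\|\partial_t\tilde F^\pm-i(\pm\beta-\epsilon g)\tilde F^\pm\big\|\lesssim\|\mathcal R\|+\jb t^{-2}+\epsilon\jb t^{-1}.
\]
Integrating from $t_0$ to $\tau/\epsilon$, we obtain
\[
\limsup\sum_\pm\big\|e^{\mp i\beta(\tau/\epsilon-t_0)}F^\pm(\tau/\epsilon)-e^{-i\tau g}F_*^\pm(t_0)\big\|\le C/t_0,
\]
where $C$ does not depend on $\tau$ or $t_0$. Fix $t_0$ with $C/t_0\le c_0/4$. Since $F$ is bounded in $H^1$, there is $L$, independent of $\tau$, such that the part of $e^{-i\tau g}F_*(t_0)$ with frequencies $|\eta|>L$ has norm at most $c_0/2$. On the other hand $g'\ne0$ for $y\neq0$. By nonstationary phase and density, the part with $|\eta|\le L$ tends to zero in $L^2$ as $\tau\to\infty$. This contradicts $\|F_*(t_0)\|\ge c_0$.
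\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(ii)]
For fixed $\nu,\mu,t$ and data $\epsilon Z^{in}$, the function $\epsilon^{-1}Z(t)$ converges to the solution of the linearized problem as $\epsilon\to0$. So it suffices to treat \eqref{feq} with $\cN=0$.

Let $s_0=(1+8\beta^2)/\nu$. Take $u^{in}=0$, and a real $b^{in}$ whose Fourier transform is smooth and supported where $|k|=1$ and $s_0\le-\eta/k\le2s_0$. By symmetry we consider $k=1$. Write
\[
\tfrac12(f^+-f^-)=f^+(0)\,\Pi\,\varphi,\qquad\tfrac12(f^++f^-)=f^+(0)\,\Pi\,\psi,\qquad\Pi(t)=\frac{\jb{s(t)}}{\jb{s(0)}}e^{-\mu\int_0^tp}.
\]
Then $\varphi(0)=1$, $\psi(0)=0$, and
\[
\partial_t\varphi=i\beta\psi,\qquad\partial_t\psi=-\big(2\theta+(\nu-\mu)p\big)\psi+i\beta\varphi.
\]
For small $\nu$ the damping coefficient is at least $\nu s^2/2$, and $s\ge s_0$ is increasing. Hence
\[
|\varphi(t)-1|\le|\beta|\int_0^t|\psi|\dd\tau\le\beta^2\sup_{[0,t]}|\varphi|\int_{s_0}^\infty\frac{2\dd s}{\nu s^2}\le\frac14\sup_{[0,t]}|\varphi|.
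\]
It follows that $|\varphi|\ge2/3$ for all times. Since $A>3$, the time $t=\mu^{-1/3}$ is much larger than $s_0$, and there $\Pi\gtrsim\nu\mu^{-1/3}$. The claim follows because $|\xi|\approx\nu^{-1}$ on the support of the data.
\end{proof}

\section{Appendix}
Here we prove Propositions \ref{lin1}--\ref{lin3}. For $k\ne0$ and $\cN=0$, equation \eqref{feq} gives
\begin{align*}
\partial_t|f|^2&=-(\nu+\mu)p|f|^2-4\Big(\theta+\frac{\nu-\mu}2p\Big)\re(f^+\overline{f^-}),\\
\partial_t\im(f^+\overline{f^-})&=2\beta k\re(f^+\overline{f^-})-(\nu+\mu)p\im(f^+\overline{f^-}).
\end{align*}
Therefore, for any $q$,
\begin{equation}\label{Qid}
\begin{aligned}
\partial_tQ[q]={}&-(\nu+\mu)p|f|^2+4\Big(q-\theta-\frac{\nu-\mu}2p\Big)\re(f^+\overline{f^-})\\
&+\frac2{\beta k}\big(\partial_tq-(\nu+\mu)pq\big)\im(f^+\overline{f^-}).
\end{aligned}
\end{equation}
A forcing term adds $2\re(\bar f\cdot\cN)$ and a term of modulus at most $2|q||\beta k|^{-1}|f||\cN|$. Note also that $|Q[q]-|f|^2|\le|q||\beta k|^{-1}|f|^2$.

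\begin{proof}[Proof of Proposition \ref{lin1}]
We have
\[
|q_1|\le|\beta|/2,\qquad|q_1|\le\jb s^{-1},\qquad|q_1-\theta|+|\partial_tq_1|\lesssim\jb s^{-2}.
\]
This gives the equivalence of $Q_1$ and $|f|^2$, the bound for the forcing terms, and the assertion for $\nu=\mu=0$. The terms of \eqref{Qid} that contain $\nu$ or $\mu$ are
\[
-p\big(\nu|f^++f^-|^2+\mu|f^+-f^-|^2\big)-\frac{2(\nu+\mu)pq_1}{\beta k}\im(f^+\overline{f^-}).
\]
Since $|\im(f^+\overline{f^-})|\le\frac12|f^++f^-||f^+-f^-|$ and $\sqrt p\,|q_1|\le|k|$, the second term is at most
\[
2|\beta|^{-1}\kappa\sqrt p\,|f^++f^-||f^+-f^-|.
\]
One of these two factors carries the coefficient $\kappa$ in the first term. We attach $\sqrt p$ to that factor and apply Young's inequality. The sum of the two terms is then at most $2\beta^{-2}\kappa|f|^2$. For $k=0$ only the first term is present, and it is nonpositive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin2}]
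In the stated range, $t/2\le s\le3t/2$, so $k^2t^2/4\le p\lesssim k^2t^2$. As $\kappa\to0$,
\[
\frac{|q_2|}{|k|}\lesssim\frac1{T_0}+\kappa RT^2\to0,\qquad\frac{|\partial_tq_2|}{\kappa p}\lesssim\frac1{\kappa t^4}+\frac1t\lesssim\kappa^{\frac13}\to0.
\]
For $q=q_2$ the second term in \eqref{Qid} vanishes. For small $\kappa_0$ the third is at most $\frac12\kappa p|f|^2$, and $\frac12|f|^2\le Q_2\le2|f|^2$. Hence
\[
\partial_tQ_2\le-\frac{\kappa k^2t^2}8|f|^2+C|f||\cN|\le-\frac{\kappa k^2t^2}{16}|f|^2+\frac{C|\cN|^2}{\kappa k^2t^2},
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin3}]
The bounds for $\cE$ follow from \eqref{m1}. The functions $\omega=\curl v$ and $j=\curl h$ satisfy
\begin{align*}
\partial_t\omega+V\partial_x\omega-B\partial_xj-\nu\Delta\omega&=B''h^2-V''v^2+\curl\cN_v,\\
\partial_tj+V\partial_xj-B\partial_x\omega-\mu\Delta j&=-2V'\partial_xh^1+2B'\partial_xv^1+V''h^2-B''v^2+\curl\cN_h.
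\end{align*}
In this proof we take Fourier transforms in $(x,y)$, restrict to $k\ne0$, and write $s=-\eta/k$ and $s'=-\eta'/k$. Thus $|s-s'|\le|k||s-s'|=|\eta-\eta'|$. We pair the equations with $m^2\Theta$ and set
\[
J=\|\jb s^{-1/2}m\Theta\|^2.
\]

The operator $y\partial_x$ becomes $-k\partial_\eta$ and contributes $\|\sqrt\varrho\,m\Theta\|^2$ to the left side. The diffusion contributes at least $\lambda\|\nabla m\Theta\|^2$. The two terms with $\beta\partial_x$ cancel.

The Fourier transforms of $\partial_xv^1$, $\partial_xh^1$, $v^2$ and $h^2$ are bounded by $\jb s^{-1}|\hat\Theta|$. In particular, the part $-2\partial_xh^1$ of the stretching term contributes at most $2J$.

All other linear terms contain $\bar u$ or $\bar b$. The operator $(\omega,j)\mapsto\bar u\partial_x(\omega,j)-\bar b\partial_x(j,\omega)$ is skew-symmetric, so it enters only through its commutator with $m$. By \eqref{m2},
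\[
|k||m(s)-m(s')|\lesssim\jb{\eta-\eta'}^{10}\jb{s'}^{-1}m(s').
\]
The remaining terms are products of $\bar u'$, $\bar b'$, $\bar u''$ or $\bar b''$ with one of the four functions listed above. Their kernels obey the same bound, because $m(s)\lesssim\jb{\eta-\eta'}^8m(s')$. Now use $\jb{s'}^{-1}\lesssim\jb{\eta-\eta'}^{1/2}\jb s^{-1/2}\jb{s'}^{-1/2}$ and Young's inequality. All these terms together are at most $C\|(\bar u,\bar b)\|_{H^{12}}J$, which is at most $J$ if $\epsilon_1$ is small.

After an integration by parts, the forcing contributes at most $C\|(\cN_v,\cN_h)\|\|r_{\ne}\|_{H^2}$. By \eqref{m1}, $\|\sqrt\varrho\,m\Theta\|^2+\frac\lambda2\|\nabla m\Theta\|^2\ge4J$. Therefore
\[
\frac12\ddt\cE+J+\frac\lambda2\|\nabla m\Theta\|^2\le C\|(\cN_v,\cN_h)\|\|r_{\ne}\|_{H^2}.
\]
Finally, $\jb s^{-1}+\frac14\lambda\jb s^2\gtrsim\lambda^{1/3}$ and $\lambda\|\nabla m\Theta\|^2\gtrsim\lambda^7\|r_{\ne}\|_{H^2}^2$. This completes the proof.
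\end{proof}

\end{document}
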